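\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf e}
\newcommand{\jp}[1]{\langle #1\rangle}

\title{Optimal range, sharp asymptotics and stability of the blow-up profile for a nonlinear heat equation with a gradient and a non-local term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $u_t=\Delta u+|u|^{p-1}u+\mu|\nabla u|\int_{B(0,|x|)}|u|^{q-1}$ in $\R^N$, for all $p>1$ and $q>1$. For $\mu\ne0$, we prove that the standard blow-up profile of the semilinear heat equation occurs if and only if $q<1+\frac{N+1}2(p-1)$. In this range, we prove that the profile is stable, we find the exact rate of convergence for the solution and its gradient, and we compute both final profiles. The proof combines a spectral analysis near the blow-up point with explicit barriers which remain valid up to the blow-up time.
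\end{abstract}

\section{Introduction}

This paper concerns finite time blow-up for the equation
\begin{equation}\label{eq}
u_t=\Delta u+|u|^{p-1}u+\mu|\nabla u|\int_{B(0,|x|)}|u|^{q-1},\qquad x\in\R^N,
\end{equation}
where $N\ge1$, $p>1$, $q>1$ and $\mu\in\R$. We write $\jp x=(1+|x|^2)^{1/2}$, fix any $m>N/(q-1)$, and take initial data in
\[
X_m=\{g\in W^{1,\infty}(\R^N):\ \|\jp x^m(|g|+|\nabla g|)\|_{\infty}<\infty\}.
\]
Each element of $X_m$ generates at least one maximal solution, and exactly one if $q\ge2$ (see Appendix \ref{app}). Throughout, we set
\[
\alpha=\frac1{p-1},\qquad k=\frac p{p-1},\qquad \kappa=\alpha^\alpha,\qquad q_c=1+\frac{N+1}2(p-1),
\]
and, given a point $a$ and a time $T$,
\begin{equation}\label{var}
\tau=T-t,\qquad s=-\log\tau,\qquad \xi=x-a,\qquad y=\frac\xi{\sqrt\tau},\qquad z=\frac y{\sqrt s}.
\end{equation}

For $\mu=0$, the works of Herrero and Vel\'azquez \cite{HV}, Bricmont and Kupiainen \cite{BK} and Merle and Zaag \cite{MZ} provide solutions such that
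\begin{equation}\label{P}
\sup_{x\in\R^N}|\tau^\alpha u(x,t)-f(z)|\to0\ \text{ as }t\to T,\qquad f(z)=\kappa\Big(1+\frac{|z|^2}{4k}\Big)^{-\alpha}.
\end{equation}
The stability of this behavior is studied in \cite{MZ,FMZ}. Duong, Ghoul and Zaag \cite{DGZ} constructed a solution for which the error in \eqref{P} is $O(s^{-1}\log s)$, and found the final profile of its gradient. Local gradient perturbations are treated by Ebde and Zaag \cite{EZ}, Tayachi and Zaag \cite{TZ} and Boughrara \cite{Bo}.

Equation \eqref{eq} was introduced by Abdelhedi and Zaag \cite{AZ1}. Assuming
\begin{equation}\label{old}
p>3,\qquad 1+\frac N2(p-1)<q<q_c,\qquad \frac N{q-1}<\beta<\frac2{p-1},
\end{equation}
they constructed a solution, with $a=0$, such that
\begin{equation}\label{oldest}
|\tau^\alpha u-f(z)|+|\tau^{\alpha+\frac12}\nabla u-s^{-\frac12}\nabla f(z)|\le\frac{Cs^{\beta/2}}{1+|y|^\beta}\,s^{-1/2}.
\end{equation}
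Under the same assumptions, they proved single point blow-up and found the final profile in \cite{AZ2}, then replaced the last factor in \eqref{oldest} by $s^{-1+\eps}$ in \cite{AZ3}. To our knowledge, these are the best results on \eqref{eq}. Stability is left open in \cite{AZ1}, and the final profile of the gradient is left open in \cite{AZ3}.

Our aim is to find the exact range of exponents and the exact error, and to answer these two questions.

\begin{defi}
A solution $u$ of \eqref{eq} on some interval $[t_0,T)$ belongs to $\cS(a,T)$ if it satisfies \eqref{P} and, for some $\delta>0$,
\begin{equation}\label{H}
\int_{\R^N}|u(x,t)|^{q-1}dx=O(\tau^{\delta-\frac12})\quad\text{as }t\to T.
\end{equation}
\end{defi}

The solutions of \cite{AZ1,AZ3} belong to $\cS(0,T)$, with $m=\beta$, as one sees by integrating \eqref{oldest}.

\begin{theo}[Optimal range]\label{th1}
Let $N\ge1$, $p>1$, $q>1$ and $\mu\in\R$.
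\begin{itemize}
\item[i)] Let $q<q_c$, $a_0\in\R^N$ and $\eps>0$. There is a nonempty open subset of $X_m$ such that every maximal solution starting from it belongs to some $\cS(a,T)$ with $|a-a_0|<\eps$. There is also a radial solution in some $\cS(0,T)$, with initial data in $C_c^\infty(\R^N)$.
\item[ii)] Let $q\ge q_c$ and $\mu\neq0$. Then no solution satisfies \eqref{P}, whatever $a$ and $T$, even if the supremum is restricted to $|z|\le2$.
\end{itemize}
\end{theo}

To describe these solutions, we define $\sigma=\sigma(x,t)$, for $(x,t)\ne(a,T)$ near $(a,T)$ with $t\le T$, as the unique small positive root of
\begin{equation}\label{sigma}
(\sigma-\tau)\,\Lambda(|\log\sigma|)=|\xi|^2,\qquad\text{where }\ \Lambda(L)=4kL-2(N+4)\log L.
\end{equation}

\begin{theo}[Sharp asymptotics]\label{th2}
Let $q<q_c$ and let $u$ be any element of $\cS(a,T)$. The following holds for $t$ close to $T$.
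\begin{itemize}
\item[i)] If $0\le\beta<\frac2{p-1}$ and $\beta\le m$, then for all $x\in\R^N$,
\begin{equation}\label{new}
|\tau^\alpha u-f(z)|\le\frac C{\jp z^\beta}\frac{\log s}s,\qquad
|\tau^{\alpha+\frac12}\nabla u-s^{-\frac12}\nabla f(z)|\le\frac C{\jp z^\beta}\frac{\log s}{s^{3/2}}.
\end{equation}
\item[ii)] Uniformly for bounded $z$,
\begin{equation}\label{exp}
\tau^\alpha u=f(z)+\frac{N+4}{4k}\,\frac{\log s}s\;z\cdot\nabla f(z)+O\Big(\frac1s\Big).
\end{equation}
\item[iii)] Uniformly for $x$ in a fixed neighborhood of $a$,
\begin{equation}\label{unif}
u(x,t)=\kappa\sigma^{-\alpha}\big(1+O(|\log\sigma|^{-1})\big).
\end{equation}
\item[iv)] $u$ and $\nabla u$ blow up at $a$ and only there, and $u(t)\to u^*$ in $C^1_{loc}(\R^N\setminus\{a\})$. With $l=|\log|\xi||$, we have, as $x\to a$,
\[
u^*(x)=\Big[\frac{8kl+(4k-2N-8)\log l+O(1)}{(p-1)|\xi|^2}\Big]^{\alpha},\qquad
\nabla u^*(x)=-\frac{2\alpha u^*(x)}{|\xi|}\Big(\frac\xi{|\xi|}+O\Big(\frac{\log l}{\sqrt l}\Big)\Big).
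\]
\end{itemize}
\end{theo}

\begin{theo}[Stability]\label{th3}
Let $q<q_c$, $\hat u\in\cS(\hat a,\hat T)$ and $\eps>0$. For each $t_0$ close enough to $\hat T$, there is a neighborhood of $\hat u(t_0)$ in $X_m$ such that every maximal solution starting from it at time $t_0$ belongs to some $\cS(a,T)$, with $|a-\hat a|+|T-\hat T|<\eps$. If $q\ge2$, which is the case under \eqref{old}, this holds for every $t_0$ in the lifespan of $\hat u$.
\end{theo}

\begin{rem}
Since $\jp z^{-\beta}\le Cs^{\beta/2}/(1+|y|^\beta)$, estimate \eqref{new} improves \eqref{oldest} and its refinement in \cite{AZ3}, and it applies to the solutions built in those papers. It is optimal for every $u\in\cS(a,T)$. Indeed, by \eqref{exp}, the values of $\tau^\alpha u-f(z)$ at $z=0$ and at $|z|=1$ differ by a quantity of exact order $s^{-1}\log s$, so neither rate can be improved. Also, $\beta=\frac2{p-1}$ is impossible: for fixed $x\neq a$, $u(x,t)$ is bounded while $\tau^{-\alpha}f(z)\to\infty$. The condition $\beta\le m$ only reflects the decay of the data, and $m$ may be taken arbitrarily large.
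\end{rem}

\begin{rem}
We do not determine which profiles replace $f$ when $q\ge q_c$. For $q<2$, we do not claim uniqueness for the Cauchy problem: our statements hold for all solutions.
\end{rem}

The proof uses several known ideas. Combining comparison with a topological argument goes back to Bressan \cite{Br}. The finite dimensional reduction comes from \cite{BK,MZ}, and the use of $(a,T)$ as parameters from \cite{MZ}. The analysis of the null modes follows Filippas, Kohn and Liu \cite{FK,FL} and \cite{HV}. Logarithmic corrections of the type \eqref{exp} appear in formal expansions for the exponential nonlinearity (Dold \cite{Do}). For radially decreasing solutions without perturbation, first order space-time profiles are given by Souplet \cite{So} and Chabi and Souplet \cite{CS}. The main differences with \cite{AZ1,AZ2,AZ3} are the following.
\begin{itemize}
\item The spectral analysis is done in a Gaussian $L^2$ space only. For large $|y|$, we use barriers built on $\sigma$. They control the relative error, hence the non-local term, for all $p>1$ and $1<q<q_c$.
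\item We fix the solution and vary only $(a,T)$. This requires neither translation invariance nor uniqueness, and gives existence and stability together.
\item We show that \eqref{P} and \eqref{H} alone force the solution into the regime of the construction.
\end{itemize}

Section \ref{s2} sets up the problem. Section \ref{s3} contains the construction. The three theorems are proved in Section \ref{s4}, and the Cauchy problem is treated in the appendix.

\section{Formulation of the problem}\label{s2}

Given a solution $u$, we write \eqref{eq} as
\begin{equation}\label{eqb}
u_t=\Delta u+|u|^{p-1}u+b|\nabla u|,\qquad b(x,t)=\mu\int_{B(0,|x|)}|u|^{q-1}.
\end{equation}
We regard $b$ as a given bounded coefficient, so that the comparison principle applies to \eqref{eqb}. We will mostly work under the condition
\begin{equation}\label{D}
\|b(t)\|_\infty\le\tau^{\delta-\frac12},\qquad\text{for a fixed }\delta\in(0,\tfrac14].
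\end{equation}
We use freely the maximum principle and the interior gradient estimate \cite{Li}. The latter says that if $|g_t-\Delta g|\le K(|g|+|\nabla g|)+\eps$ in a unit parabolic cylinder, then $|\nabla g|\le C_K(\sup|g|+\eps)$ in the half cylinder.

In the similarity variables of Giga and Kohn \cite{GK}, the function $w(y,s)=\tau^\alpha u(x,t)$ solves
\begin{equation}\label{eqw}
w_s=\cL_0w+F(w)+D,\qquad \cL_0=\Delta-\tfrac12y\cdot\nabla,\quad F(w)=|w|^{p-1}w-\alpha w,
\end{equation}
where $D=\sqrt\tau\,b|\nabla w|$. Under \eqref{D}, $|D|\le e^{-\delta s}|\nabla w|$. Note that $F(\kappa)=0$, $F'(\kappa)=1$, $F''(\kappa)=p/\kappa$ and $\frac12z\cdot\nabla f=F(f)$.

Let $\rho=(4\pi)^{-N/2}e^{-|y|^2/4}$ and let $\|\cdot\|$ be the norm of $L^2(\rho\,dy)$. The operator $\cL=\cL_0+1$ is self-adjoint in this space, with eigenvalues $1-\frac j2$, $j\ge0$, and Hermite polynomials as eigenfunctions. We write $g=g_++g_0+g_-$ for the decomposition according to the sign of the eigenvalues, and $P_0g=g_0$. The positive eigenspaces span the space $E_+$ of affine functions. The kernel consists of the polynomials $h_Q=y^TQy-2\,\mathrm{tr}\,Q$, with $Q$ symmetric. We put $h=h_I=|y|^2-2N$. Diagonalizing $Q$, using $P_0((y_i^2-2)^2)=8(y_i^2-2)$, and then polarizing, we get
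\begin{equation}\label{herm}
P_0(h_Q^2)=8h_{Q^2},\qquad P_0(hh_Q)=8h_Q.
\end{equation}

We linearize around
\[
\varphi=\kappa\Phi^{-\alpha},\qquad\Phi=1+\lambda h+8kN\lambda^2,\qquad\lambda(s)=1/\Lambda(s).
\]
For large $s$, we have $\Phi\ge\frac12$, $\varphi\le Cf(z)$ and $\|\varphi-f(z)\|_\infty\le Cs^{-1}\log s$. The function $v=w-\varphi$ solves
\begin{equation}\label{eqv}
v_s=\cL v+G,\qquad G=Vv+B+R+D,
\end{equation}
where
\begin{itemize}
\item the potential is $V=F'(\varphi)-1=k(\Phi^{-1}-1)$;
\item the nonlinear term is $B=F(\varphi+v)-F(\varphi)-F'(\varphi)v$;
\item the rest term is $R=\cL_0\varphi+F(\varphi)-\varphi_s$.
\end{itemize}

Finally, we record some properties of $\sigma$. The left-hand side of \eqref{sigma} increases with $\sigma$ for small $\sigma\ge\tau$. Hence $\sigma$ is well defined, is smooth, and increases with $|\xi|$. Since $\Lambda(|\log\sigma|)\le4ks$, we have
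\begin{equation}\label{sig1}
\sigma\ge\tau+|\xi|^2/(4ks).
\end{equation}
Testing \eqref{sigma} with the value $\tau(1+|z|^2)$ gives, for fixed $K$ and large $s$,
\begin{equation}\label{sig2}
s-\log(1+|z|^2)\le|\log\sigma|\le s\qquad\text{if }|z|\le s^K.
\end{equation}
Here and below, $\tau_0=T-t_0=e^{-s_0}$. If $\tau\le\tau_0$ and $|\xi|^2$ is comparable to $\tau_0s_0$, then testing with multiples of $\tau_0$ shows that $\sigma$ is comparable to $\tau_0$, whence
\begin{equation}\label{sig3}
|\log\sigma|=s_0+O(1),\qquad \sigma=\Big(\tau+\frac{|\xi|^2}{4ks_0}\Big)\Big(1+O\Big(\frac{\log s_0}{s_0}\Big)\Big).
\end{equation}

\section{Existence}\label{s3}

In this section $q<q_c$, that is, $\gamma:=\frac{N+1}2-\alpha(q-1)>0$. Constants $C,c>0$, and the threshold in ``$s_0$ large'', depend only on $N,p,q,\mu,m,\delta$ and on the constant $M$ in the statements. We first give the construction, assuming two a priori estimates, and then prove these estimates.

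\subsection{Proof of the existence}

\subsubsection{Prepared data and a priori estimates}

Define $\eps_0>0$ by $3\eps_0=\kappa((2/3)^\alpha-2^{-\alpha})$, and introduce the weight
\[
\omega(x,t)=\tau^{-\alpha}f(z)\jp\xi^{2\alpha-m}=\kappa\Big(\tau+\frac{|\xi|^2}{4ks}\Big)^{-\alpha}\jp\xi^{2\alpha-m},
\]
which increases with $t$. With $\nu=\alpha(q-1)$, we have $\omega^{q-1}\le Cs^\nu(\tau+|\xi|^2)^{-\nu}\jp\xi^{2\nu-m(q-1)}$. Since $m(q-1)>N$ and $\frac N2-\nu=\gamma-\frac12$, it follows that
\begin{equation}\label{mass}
\int_{\R^N}\omega^{q-1}dx\le Cs^{\nu+1}\tau^{\min(\gamma,\frac12)-\frac12}.
\end{equation}

\begin{defi}\label{prep}
A function $u(t_0)\in X_m$ is $M$-prepared at $(a,\tau_0)$ if, with $T=t_0+\tau_0$, we have at time $s_0$
\begin{gather*}
\|v\|_\infty<\eps_0,\qquad|v|\le Ms_0^{-2}\jp y^3,\qquad|\nabla w|\le M,\qquad|u|\le M\omega,\\
\|v_+\|+\|v_-\|\le Ms_0^{-3}\log s_0.
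\end{gather*}
\end{defi}

An $M$-prepared function has a neighborhood in $X_m$ consisting of $2M$-prepared functions, because $\omega(\cdot,t_0)\jp x^m$ is bounded from below.

The first estimate turns a bound on $\|v\|$ into bounds in the whole space.

\begin{pro}[Control in the whole space]\label{outer}
Let $u$ be a solution on $[t_0,t_1]$, with $t_1<T$, which satisfies \eqref{D} and $\|v(s)\|\le Ms^{-2}$ on this interval. Assume that
\begin{equation}\label{init}
\|v(s_0)\|_\infty\le2\eps_0,\qquad|v(y,s_0)|\le Ms_0^{-2}\jp y^3,\qquad\|\nabla w(s_0)\|_\infty\le M.
\end{equation}
Let $r=4\sqrt{k\tau_0s_0}$. If $s_0$ is large, then on $[t_0,t_1]$:
\begin{itemize}
\item[i)] $|w|\le2\kappa$, $|\nabla w|\le C$ and $|v|\le Cs^{-2}e^{|y|^2/32}$.
\item[ii)] $|\kappa^{-1}\sigma^\alpha u-1|\le Cs_0^{3/4}/|\log\sigma|$ for $|\xi|\le r$, and $|u|\le C\tau_0^{-\alpha}$ for $|\xi|\ge r$.
\item[iii)] For any $M'\ge1$ such that $|u(t_0)|\le M'\omega(t_0)$, we have $|u|\le CM'\omega$.
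\end{itemize}
\end{pro}

The second estimate gives the dynamics of the components of $v$.

\begin{pro}[Projection of the equation]\label{modes}
Assume that at some large time $s$ we have $|w|\le2\kappa$, $|D|\le Me^{-\delta s}$ and $|v|\le Ms^{-2}(\log s)e^{|y|^2/32}$. Then
\[
\|G\|\le Cs^{-3}\log s,\qquad\|(s^2v_0)'\|\le Cs(\|v_+\|+\|v_-\|)+Cs^{-2}\log^2s.
\]
\end{pro}

\subsubsection{Choice of the blow-up time and point}

\begin{pro}\label{exis}
Let $M\ge1$ and let $s_0$ be large. Every maximal solution such that $u(t_0)$ is $M$-prepared at $(a_0,\tau_0)$ belongs to some $\cS(a,T)$, with $|a-a_0|\le\sqrt{\tau_0}$ and $|T-t_0-\tau_0|\le\tau_0/2$.
\end{pro}

\begin{proof}
Take $\delta=\frac12\min(\gamma,\frac12)$. The solution $u$ is fixed, with maximal time $t_{\max}$. Let $\bar v$ be the function $v(s_0)$ of Definition \ref{prep}.

\emph{Step 1: the parameters.} For $d\in E_+$ with $\|d\|\le2$, define $\theta\in\R$ and $\zeta\in\R^N$ by
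\[
\alpha\kappa\,(\theta-2\lambda(s_0)\,\zeta\cdot y)=s_0^{-5/2}d(y).
\]
Then $|\theta|\le Cs_0^{-5/2}$ and $|\zeta|\le Cs_0^{-3/2}$. We use the variables \eqref{var} with $T=t_0+\tau_0(1+\theta)$ and $a=a_0+\sqrt{\tau_0}\,\zeta$. The initial time becomes $s_d=s_0-\log(1+\theta)$. With $y'=\sqrt{1+\theta}\,y+\zeta$,
\[
v(y,s_d)=\big[(1+\theta)^\alpha\varphi(y',s_0)-\varphi(y,s_d)\big]+(1+\theta)^\alpha\bar v(y').
\]
A direct expansion gives
\[
(1+\theta)^{-1}\Phi(y',s_0)=\Phi(y,s_d)-\theta+2\lambda(s_0)\zeta\cdot y+O(s_0^{-7/2}\jp y^2).
\]
So the bracket is $O(s_0^{-5/2}\jp y^2)$, and it equals $s_0^{-5/2}d+O(s_0^{-7/2}\jp y^4)$. It is also uniformly $o(1)$, because $\jp y\nabla\varphi$ and $\varphi_s$ are bounded.

Next, $\|(1+\theta)^\alpha\bar v_0(y')-\bar v_0(y)\|\le Cs_0^{-7/2}$. For the other components, we use $\rho(y)\le C\rho(y')$ when $|y|\le s_0$, and the bound $|\bar v-\bar v_0|\le C\jp y^3$ elsewhere. This gives $\|(\bar v-\bar v_0)(y')\|\le Cs_0^{-3}\log s_0$. Altogether,
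\begin{equation}\label{start}
\|v(s_d)-\bar v_0-s_0^{-5/2}d\|\le Cs_0^{-3}\log s_0.
\end{equation}
Moreover, there is $M_1$, independent of $d$ and $s_0$, such that \eqref{init} holds at time $s_d$ with constant $M_1$, $|u(t_0)|\le M_1\omega(t_0)$, and $s_d^2\|v(s_d)\|\le M_1/2$.

\emph{Step 2: reduction to a finite dimensional problem.} Let $\bar t(d)$ be the supremum of the times $t<\min(T,t_{\max})$ such that $\|v_+\|<3s^{-5/2}$ on $[t_0,t]$. By \eqref{start}, $\bar t>t_0$. We claim that \eqref{D} and $\|v\|\le M_1s^{-2}$ hold on $[t_0,\bar t)$.

Both inequalities are strict at $t_0$, by \eqref{mass}. As long as they hold, Propositions \ref{outer} and \ref{modes} apply. Item iii) of the former and \eqref{mass} give $\|b\|_\infty\le\frac12\tau^{\delta-1/2}$. From \eqref{eqv} and \eqref{start},
\[
\|v_-(s)\|\le e^{-\frac{s-s_d}2}\|v_-(s_d)\|+\int_{s_d}^se^{-\frac{s-s'}2}\|G(s')\|ds'\le Cs^{-3}\log s.
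\]
Hence $\|(s^2v_0)'\|\le Cs^{-3/2}$, and $s^2\|v\|\le M_1/2+Cs_0^{-1/2}<M_1$. The claim follows by continuity.

The case $\bar t=t_{\max}<T$ is impossible, since $u$ and $b$ would be bounded, contrary to Lemma \ref{cauchy}. If $\bar t=T$, then \eqref{H} follows from \eqref{mass}. Also, Proposition \ref{outer} and \eqref{sig2} give $w-f(z)\to0$ uniformly for bounded $z$, together with $|w|\le C\jp z^{-\min(m,2\alpha)}$. So \eqref{P} holds, and we are done.

\emph{Step 3: the topological argument.} Suppose that $\bar t(d)<T$ for every $d$. Then $s^{5/2}\|v_+\|=3$ at the corresponding time $\bar s(d)$. On $(s_d,\bar s]$, whenever $\|v_+\|\ge s^{-5/2}$, we have
\[
\tfrac d{ds}\|v_+\|\ge\tfrac12\|v_+\|-Cs^{-3}\log s>0.
\]
So the exit is transverse, and $\bar s$ is continuous in $d$. The map $d\mapsto v_+(\bar s(d))$ is therefore continuous from the ball $\{\|d\|\le2\}$ to $E_+\setminus\{0\}$. If $\|d\|=2$, then $s^{5/2}\|v_+\|$ starts above $1$ by \eqref{start}, and stays above $1$. On the sphere, our map is thus homotopic in $E_+\setminus\{0\}$ to $d\mapsto v_+(s_d)$, hence to the identity, by \eqref{start} again. This contradicts Brouwer's theorem.
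\end{proof}

\subsection{Proof of the technical results}

\subsubsection{Estimates on the terms of equation \eqref{eqv}}

Since $\cL_0h=-h$, a computation gives $R=\alpha\kappa\Phi^{-k}E$, where
\[
E=\Phi_s-\cL_0\Phi+1-\Phi+k\frac{|\nabla\Phi|^2}\Phi=\lambda'h+16kN\lambda\lambda'-8kN\lambda^2+\frac{4k\lambda^2|y|^2}\Phi.
\]
In particular,
\begin{equation}\label{Rb}
|R|\le Cs^{-2}\jp y^2.
\end{equation}

\begin{proof}[Proof of Proposition \ref{modes}]
By the choice of $\Lambda$, we have $\lambda'=-4k\lambda^2+8k(N+4)\lambda^3+O(s^{-4}\log s)$. Also $\Phi^{-1}=1-\lambda h+O(s^{-2}\jp y^4)$. The terms of order $\lambda^2$ in $E$ cancel, and
\[
R=\alpha\kappa\lambda^3\big[8k(N+4)h-4k|y|^2h-64k^2N\big]+O(s^{-4}(\log s)\jp y^8).
\]
By \eqref{herm}, $P_0(|y|^2h)=(8+2N)h$, so $P_0$ annihilates the bracket. Thus $\|R\|\le Cs^{-3}$ and $\|P_0R\|\le Cs^{-4}\log s$.

Since $\varphi\ge c$ for $|y|\le\sqrt s$, we have $|B|\le Cv^2+C\mathbf 1_{\{|y|\ge\sqrt s\}}$, for any $p>1$. Hence $\|B\|\le Cs^{-4}\log^2s$.

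Finally, $V=-h/(4s)+O(s^{-2}(\log s)\jp y^4)$. So $\|Vv\|\le Cs^{-3}\log s$ and, by \eqref{herm},
\[
\|P_0(Vv)+2s^{-1}v_0\|\le Cs^{-1}(\|v_+\|+\|v_-\|)+Cs^{-4}\log^2s.
\]
As $v_0'=P_0G$, both estimates follow.
\end{proof}

\subsubsection{Parabolic estimates}

\begin{lem}\label{reg}
\begin{itemize}
\item[i)] If $|w|\le2\kappa$ and \eqref{D} hold on $[s_0,s_1]$, with $s_0$ large, then $\|\nabla w\|_\infty\le2\|\nabla w(s_0)\|_\infty+C$ on this interval.
\item[ii)] Let $g$ be bounded, with $|g_s-\cL_0g|\le K|g|+\eps\jp y^2$ on $[s',s]$. Then
\begin{align*}
|g(y,s)|&\le C_K(\|g(s')\|+\eps)\,e^{|y|^2/32}&&\text{if }s=s'+2,\\
|g(y,s)|&\le C_K(\|\jp y^{-3}g(s')\|_\infty+\eps)\jp y^3&&\text{if }s\le s'+2.
\end{align*}
\end{itemize}
\end{lem}

\begin{proof}
Mehler's formula reads $e^{\theta\cL_0}g(y)=\int g(e^{-\theta/2}y+\sqrt{1-e^{-\theta}}\,y')\rho(y')dy'$. It shows that $\|\nabla e^{\theta\cL_0}g\|_\infty$ is bounded by $\|\nabla g\|_\infty$, and also by
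\begin{equation}\label{grad}
C(e^\theta-1)^{-1/2}\|g\|_\infty.
\end{equation}
Duhamel's formula for \eqref{eqw} then gives $\sup|\nabla w|\le\|\nabla w(s_0)\|_\infty+C+Ce^{-\delta s_0}\sup|\nabla w|$, which proves i).

For ii), comparison gives $|g(s)|\le C_K(e^{(s-s')\cL_0}|g(s')|+\eps\jp y^2)$. We have $e^{\theta\cL_0}\jp y^3\le C\jp y^3$. By the Cauchy--Schwarz inequality and a Gaussian integral,
\[
e^{\theta\cL_0}|g|(y)\le(1-e^{-2\theta})^{-N/4}\exp\Big(\frac{|y|^2}{4(1+e^\theta)}\Big)\|g\|.
\]
It remains to note that $4(1+e^2)>32$.
\end{proof}

\begin{lem}\label{weight}
Let $\Omega\subset\R^N$ be open and $t_1<T$. Let $g$ be bounded and satisfy
\[
|g_t-\Delta g|\le K\tau_0^{-1}|g|+\tau^{-1/2}|\nabla g|\qquad\text{in }\Omega\times(t_0,t_1].
\]
Let $W(x)>0$ satisfy $\sqrt{\tau_0}|\nabla W|+\tau_0|\Delta W|\le KW$. If $|g|\le W$ on the parabolic boundary, then $|g|\le e^{6K}W$.
\end{lem}

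\begin{proof}
Let $\Gamma(t)=3K\int_{t_0}^t(\tau_0(T-t'))^{-1/2}dt'\le6K$. Then $Z=e^\Gamma W$ satisfies $Z_t\ge\Delta Z+K\tau_0^{-1}Z+\tau^{-1/2}|\nabla Z|$, and the maximum principle applies.
\end{proof}

\subsubsection{The barriers}

Set $\ell=1/\Lambda(|\log\sigma|)$ and $\eta=\ell|\xi|^2/\sigma$, so that $\sigma=\tau+\ell|\xi|^2$ and $0\le\eta\le1$. Let
\[
A=s_0^{3/4},\qquad R_0^2=4N+10k,\qquad H=|\xi|^2-2N\tau,\qquad H_1=H-5k\tau.
\]
In the region $\mathcal R=\{R_0\sqrt\tau\le|\xi|\le r,\ t_0\le t\le t_1\}$, we have $|\xi|^2/2\le H_1\le H\le|\xi|^2$. By \eqref{sig1} and \eqref{sig3}, we also have $1/(4ks)\le\ell\le C/s_0$ there. Define
\[
Y^\pm=\tau+\ell H\pm(A-\tau^\delta)\,\ell^2H_1.
\]

\begin{lem}\label{bar}
Assume \eqref{D}, with $s_0$ large. Then, in $\mathcal R$,
\begin{equation}\label{Ysize}
Y^\pm=\sigma\,(1\pm A\ell\eta+O(\ell)).
\end{equation}
Moreover, $\kappa(Y^+)^{-\alpha}$ is a subsolution and $\kappa(Y^-)^{-\alpha}$ is a supersolution of \eqref{eqb} in $\mathcal R$.
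\end{lem}

\begin{proof}
Estimate \eqref{Ysize} follows from $\tau\le\sigma$ and $A\ell\le Cs_0^{-1/4}$. For $U=\kappa Y^{-\alpha}$,
\[
U_t-\Delta U-U^p-b|\nabla U|=-\alpha\kappa Y^{-k}(\mathcal PY+b|\nabla Y|),\qquad\mathcal PY=Y_t+1-\Delta Y+k\frac{|\nabla Y|^2}Y.
\]
So it suffices to show that $\pm\mathcal PY^\pm\ge|b||\nabla Y^\pm|$.

The $\sigma$-derivative of the left-hand side of \eqref{sigma} is $J=\Lambda-\eta\Lambda'=\ell^{-1}(1+O(\ell))$, and $\partial_\sigma J=O(1/\sigma)$. Differentiating \eqref{sigma} and using $\ell|\xi|^2\le\sigma$, we get
\[
\sigma_t=-\Lambda/J=-1+O(\ell),\qquad\nabla\sigma=2\xi/J,\qquad\Delta\sigma=O(\ell).
\]
Since $d\ell/d\sigma=(4k+O(\ell))\ell^2/\sigma$ and $d^2\ell/d\sigma^2=O(\ell^2/\sigma^2)$, it follows that
\[
\ell_t=-4k\ell^2/\sigma+O(\ell^3/\sigma),\qquad|\nabla\ell|\le C\ell^3|\xi|/\sigma,\qquad|\Delta\ell|\le C\ell^3/\sigma.
\]
We have $(\partial_t-\Delta)H=0$ and $(\partial_t-\Delta)H_1=5k$. Therefore
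\[
(\partial_t-\Delta)(\ell H)=-4k\ell\eta+O(\ell^2),\qquad(\partial_t-\Delta)(\ell^2H_1)=k\ell^2(5-8\eta)+O(\ell^3).
\]
Write $Y=Y^\pm$ and $\tilde A=\pm(A-\tau^\delta)$. Then $\nabla Y=2\ell(1+\tilde A\ell)\xi+O(\ell^2|\xi|)$, so that
\[
k|\nabla Y|^2/Y=4k\ell\eta\,\big(1+2\tilde A\ell-\tilde A\ell\eta+O(\ell+A^2\ell^2)\big).
\]
Adding these identities gives
\[
\mathcal PY=\tilde A'\ell^2H_1+k\tilde A\ell^2(5-4\eta^2)+O(\ell^2+A^2\ell^3).
\]
Since $A$ is large, $A\ell$ is small and $\ell\ge1/(4ks)$, we conclude that
\[
\pm\mathcal PY\ge\tfrac\delta2\tau^{\delta-1}\ell^2|\xi|^2+\tfrac12A\ell^2\ge\sqrt{\delta A}\,\tau^{\frac{\delta-1}2}\ell^2|\xi|\ge4\tau^{\delta-\frac12}\ell|\xi|\ge|b||\nabla Y|.\qedhere
\]
\end{proof}

\subsubsection{Proof of Proposition \ref{outer}}

Let $\bar U=\kappa(\tau+\tau_0/2)^{-\alpha}$, so that $\pm\bar U$ solve \eqref{eqb}. By \eqref{init} and the choice of $\eps_0$, at time $t_0$ we have $\|w\|_\infty<2\kappa$, and $|u|<\bar U$ for $|\xi|\ge r/2$. Let $[t_0,t_2]\subset[t_0,t_1]$ be the largest interval on which
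\begin{equation}\label{boot}
\|w\|_\infty\le2\kappa,\qquad\text{and}\qquad|u|\le\bar U\ \text{ on }\{|\xi|=r/2\}.
\end{equation}
We argue on this interval. By comparison, $|u|\le\bar U\le C\tau_0^{-\alpha}$ for $|\xi|\ge r/2$. Lemma \ref{reg} i) gives $|\nabla w|\le C$. With \eqref{Rb}, this yields $|v_s-\cL_0v|\le C|v|+Cs^{-2}\jp y^2$. Item i) of the proposition now follows from Lemma \ref{reg} ii), using \eqref{init} when $s\le s_0+2$.

We next check that, on the parabolic boundary of $\mathcal R$,
\begin{equation}\label{order}
\kappa(Y^+)^{-\alpha}\le u\le\kappa(Y^-)^{-\alpha}.
\end{equation}

\emph{Case 1: $|y|=R_0$ or $t=t_0$.} Here $|z|^2\le16k$, so $\ell=\lambda+O(s^{-2})$ by \eqref{sig2}. Hence
\[
\pm(Y^\pm/\tau-\Phi)\ge cAs^{-2}|y|^2.
\]
By item i) and \eqref{init}, $|v|\le Cs_0^{1/2}s^{-2}|y|^2\le Cs_0^{-1/2}$. So $w>0$ and $(w/\kappa)^{1-p}=\Phi+O(s_0^{1/2}s^{-2}|y|^2)$. Since $A=s_0^{3/4}$, \eqref{order} holds.

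\emph{Case 2: $|x_0-a|=r$.} Let $U=\kappa(\tau+4\tau_0)^{-\alpha}$, which solves $U'=U^p$. We apply Lemma \ref{weight} to $g=u-U$ in $\Omega=B(x_0,r/2)$, where $|u|\le C\tau_0^{-\alpha}$. In $\Omega$, \eqref{init} gives $w(s_0)=f(z)+O(s_0^{-1/2})$. Hence
\[
|g(x,t_0)|\le C\tau_0^{-\alpha}(s_0^{-1/2}+|x-x_0|/r).
\]
So we may take $W=C\tau_0^{-\alpha}r^{-1}(\tau_0+|x-x_0|^2)^{1/2}$, and we obtain $u(x_0,t)=U(t)(1+O(s_0^{-1/2}))$. On the other hand, \eqref{sig3} and \eqref{Ysize} give $\pm(Y^\pm/(\tau+4\tau_0)-1)\ge cs_0^{-1/4}$ at $x_0$. So \eqref{order} holds again.

By Lemma \ref{bar} and comparison, \eqref{order} holds in $\mathcal R$ for $t\le t_2$. With \eqref{Ysize}, this gives item ii) in $\mathcal R$. For $|y|\le R_0$, item ii) follows from $w=\kappa+O(1/s)$ and $\sigma/\tau=1+O(1/s)$.

In particular, $u=\kappa\sigma^{-\alpha}(1+O(s_0^{-1/4}))$ for $|\xi|\le r$. Thus $\|w\|_\infty\le\kappa(1+Cs_0^{-1/4})$. By \eqref{sig3}, $u=\kappa(\tau+\tau_0)^{-\alpha}(1+o(1))<\bar U$ on $\{|\xi|=r/2\}$. Both inequalities in \eqref{boot} are therefore strict, and $t_2=t_1$.

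For $|\xi|\le r$, item iii) follows from ii) and \eqref{sig1}. For $|\xi|\ge r$, apply Lemma \ref{weight} to $g=u$ in $\{|\xi|>r\}$, with $W=CM'\omega(\cdot,t_0)$, and use $\omega(t_0)\le\omega(t)$. \qed

\section{Proof of Theorems \ref{th1}, \ref{th2} and \ref{th3}}\label{s4}

\subsection{The optimal range}

\begin{proof}[Proof of Theorem \ref{th1}]
i) Let $\chi\in C_c^\infty(\R^N)$ be radial, with $0\le\chi\le1$ and $\chi=1$ on the unit ball. Set
\[
u_0(x)=\tau_0^{-\alpha}\varphi\big((x-a_0)/\sqrt{\tau_0},\,s_0\big)\,\chi(x-a_0).
\]
The corresponding $v$ is uniformly $O((\tau_0s_0)^\alpha)$. So, for small $\tau_0$, $u_0$ is $M$-prepared at $(a_0,\tau_0)$, with $M$ independent of $\tau_0$. Proposition \ref{exis} then applies to a whole neighborhood of $u_0$. If $a_0=0$, Lemma \ref{cauchy} provides a radial solution. By Proposition \ref{outer} ii), $a$ is its only blow-up point, so $a=0$.

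ii) Suppose that $\tilde w(z,s)=w(z\sqrt s,s)$ tends to $f$ uniformly for $|z|\le2$. We have
\begin{equation}\label{eqz}
\tilde w_s=\frac1s\Delta\tilde w-\Big(\frac12-\frac1{2s}\Big)z\cdot\nabla\tilde w+F(\tilde w)+\mu I|\nabla\tilde w|,\qquad I=\sqrt{\frac\tau s}\int_{B(0,|x|)}|u|^{q-1}.
\end{equation}
Choose a unit vector $\ee$ with $\ee\cdot a=|a|$. If $|z-\ee|\le\frac12$, then $|x|\ge\ee\cdot x\ge|a|+\frac12\sqrt{\tau s}$. So $B(0,|x|)$ contains $B(a,\frac12\sqrt{\tau s})$, on which $u\ge c\tau^{-\alpha}$. Since now $\gamma\le0$, we get
\[
I\ge c\,\tau^\gamma s^{(N-1)/2}\ge c.
\]
Let $\mu>0$. For large integers $n$, let $(z_n,s_n)$ minimize $\tilde w-f+|z-\ee|^2+(s-n)^2$ over $\{|z-\ee|\le\frac12,\ |s-n|\le1\}$. Then $z_n\to\ee$ and $s_n-n\to0$, so the minimum is interior. At these points, $\tilde w_s\to0$, $\nabla\tilde w\to\nabla f(\ee)$ and $\Delta\tilde w\ge-C$. Letting $n\to\infty$ in \eqref{eqz} and using $\frac12z\cdot\nabla f=F(f)$, we get $0\ge c\mu|\nabla f(\ee)|>0$, a contradiction. If $\mu<0$, we maximize $\tilde w-f-|z-\ee|^2-(s-n)^2$ instead, and obtain $0\le c\mu|\nabla f(\ee)|<0$.
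\end{proof}

\subsection{Stability}

From now on, $q<q_c$ and constants may depend on the solution.

\begin{pro}\label{rigid}
Let $u\in\cS(a,T)$. There is $M$ such that $u(t)$ is $M$-prepared at $(a,T-t)$ for all $t$ close to $T$. Moreover, Proposition \ref{outer} applies on $[t_0,t_1]$ for some fixed $t_0$ and all $t_1<T$.
\end{pro}

\begin{proof}
After decreasing $\delta$, \eqref{H} gives \eqref{D} for large $s$. By \eqref{P} and Lemma \ref{reg} i), $|w|\le2\kappa$, $|\nabla w|\le C$ and $|D|\le Ce^{-\delta s}$ for large $s$. The function $\psi=w-\kappa$ satisfies $\|\psi\|\to0$ and
\[
\psi_s=\cL\psi+\frac p{2\kappa}\psi^2+O(|\psi|^3)+D.
\]
Define the symmetric matrix $Q(s)$ by $\psi_0=-\alpha\kappa h_Q$.

\emph{Step 1: a Riccati equation.} Suppose that $\|\psi\|\le\eps$ on $[s_1,s_2]$, where $s_1$ is large and $1/s_1\le\eps\le1$. We claim that, at distance at least $2+2|\log\eps|$ from both ends,
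\begin{equation}\label{ric}
\|\psi_+\|+\|\psi_-\|\le C\eps^2,\qquad Q'=-4kQ^2+O(\eps^3).
\end{equation}
Indeed, $|D|\le C\eps^3$, and Lemma \ref{reg} ii) gives $|\psi|\le C\eps e^{|y|^2/32}$ on $[s_1+2,s_2]$. So $\|\psi_s-\cL\psi\|\le C\eps^2$ there. Integrating forward for $\psi_-$ and backward for $\psi_+$ gives the first bound. Consequently $P_0(\psi^2)=P_0(\psi_0^2)+O(\eps^3)$, and \eqref{herm} gives the equation for $Q$.

\emph{Step 2: $\|\psi\|\le C/s$.} We use a doubling argument, as in \cite{PQS}. Suppose that $S_j\|\psi(2S_j)\|\to\infty$ for some $S_j\to\infty$. Let $s_j$ maximize $\|\psi(s)\|\,\mathrm{dist}(s,\{S_j,3S_j\})$ on $[S_j,3S_j]$. Call $2l_j$ the corresponding distance, and let $\eps_j=2\|\psi(s_j)\|$. Then $\eps_j\to0$, $l_j\eps_j\to\infty$, and $\|\psi\|\le\eps_j$ for $|s-s_j|\le l_j$.

By Step 1, a subsequence of $\theta\mapsto Q(s_j+\theta/\eps_j)/\eps_j$ converges locally uniformly on $\R$ to a bounded solution of $\tilde Q'=-4k\tilde Q^2$, with $\tilde Q(0)\neq0$ symmetric. This is impossible, because $\tilde Q(0)(I+4k\theta\tilde Q(0))^{-1}$ has a real pole.

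Applying Step 1 on $[s/2,2s]$, we now get $\|\psi_\pm\|\le Cs^{-2}$ and $Q'=-4kQ^2+O(s^{-3})$.

\emph{Step 3: $Q\ge cI/s$.} Fix a large $s$ and a unit vector $\ee$. For $s'\ge s$, let
\[
n(s')=\kappa-\int w(y+e^{(s'-s)/2}\ee,s')\rho(y)dy.
\]
The translated function solves \eqref{eqw}, with $D$ translated. By convexity, $F(w)\ge w-\kappa$ for $w\ge0$. This inequality is strict at $0$, so it persists for small negative $w$. By \eqref{P}, it applies to our solution, and $n'\le n+Ce^{-\delta s}$. Therefore
\[
n(s+\log s)\le s\,(n(s)+Ce^{-\delta s}).
\]
By \eqref{P}, the left-hand side tends to $\kappa-f(\ee)>0$, uniformly in $\ee$. On the other hand, $\int h_Q(y+\ee)\rho\,dy=\ee^TQ\ee$, so Step 2 and the Cauchy--Schwarz inequality give $n(s)=\alpha\kappa\,\ee^TQ\ee+O(s^{-2})$. This proves the lower bound.

\emph{Step 4: the components of $v$.} Steps 2 and 3 give $(Q^{-1})'=4kI+O(1/s)$. Hence $Q=I/(4ks)+O(s^{-2}\log s)$, and $\|v\|\le Cs^{-2}\log s$. By \eqref{Rb} and Lemma \ref{reg} ii), Proposition \ref{modes} applies. Integrating \eqref{eqv} forward for $v_-$, and backward from $+\infty$ for $v_+$, we get $\|v_\pm\|\le Cs^{-3}\log s$. So $(s^2v_0)'$ is integrable, and $\|v\|\le Cs^{-2}$.

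\emph{Step 5: pointwise bounds.} We have $\|v\|_\infty\to0$ and, by Lemma \ref{reg} ii), $|v|\le Cs^{-2}$ on bounded sets. By \eqref{P}, $v_s=\cL_0v+\tilde Vv+R+D$ with $\tilde V\le\frac54$ for large $s$. The function $Z=s^{-2}|y|^3$ satisfies
\[
Z_s-\cL_0Z-\tfrac54Z=\Big(\frac14-\frac2s-\frac{3(N+1)}{|y|^2}\Big)Z\ge\frac Z8
\]
for $|y|\ge R_1$ and $s\ge s_1$, if $R_1$ and $s_1$ are large. Since $|R|+|D|\le CZ$ there and $v(s_1)$ is bounded, comparison gives $|v|\le Cs^{-2}\jp y^3$ for all $y$.

Thus the hypotheses of Proposition \ref{outer} hold, with a fixed $M$, for all large $s_0$. Fix one such $s_0$. Since $u(t_0)\in X_m$, item iii) gives $|u|\le C\omega$ on $[t_0,T)$. All the conditions of Definition \ref{prep} are now established.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
By Proposition \ref{rigid}, for $t_0$ close to $\hat T$, a neighborhood of $\hat u(t_0)$ is $2M$-prepared at $(\hat a,\hat T-t_0)$, with $M$ independent of $t_0$. Proposition \ref{exis} gives the result. If $q\ge2$, continuous dependence (Lemma \ref{cauchy}) extends it to earlier times.
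\end{proof}

\subsection{Sharp asymptotics}

\begin{proof}[Proof of Theorem \ref{th2}, items i)--iii)]
Item iii) follows from Propositions \ref{rigid} and \ref{outer} ii). For bounded $z$, \eqref{sig2} gives
\[
\frac\sigma\tau=1+\frac{s|z|^2}{\Lambda(s)+O(1)}=1+\frac{|z|^2}{4k}\Big(1+\frac{(N+4)\log s}{2ks}\Big)+O\Big(\frac1s\Big),
\]
and ii) follows.

We turn to i). Write $\bar f(y,s)=f(z)$, and fix $K\ge1$ with $K(2\alpha-\beta)\ge2$. From $|u|\le C\omega$ and the interior estimate at scale $\sqrt\tau$, we get $\sqrt\tau|\nabla u|\le C\omega$. For $|z|\ge s^K$, we have $\jp\xi/\jp z\le2s^{-K}$, and so
\[
|w|+|\nabla w|+\bar f+|\nabla\bar f|\le C\jp z^{-2\alpha}\jp\xi^{2\alpha-\beta}\le Cs^{-2}\jp z^{-\beta}.
\]
This gives \eqref{new} in that region. For $|z|\le s^K$, \eqref{unif} and \eqref{sig2} give $w=\bar f\,(1+O(s^{-1}\log s))$. This completes the first estimate in \eqref{new}.

It remains to treat the gradient for $|z|\le s^K$. For $|z|\ge s^K$, we have $|w|^{p-1}+\bar f^{p-1}\le C(|z|^{-2}+\tau)$. Together with the previous bound and \eqref{exp}, this gives, for all $y$,
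\begin{equation}\label{pot}
|F'(w)-F'(\bar f)|\le Cs^{-1}\min(\log s,\,1+|z|\log s).
\end{equation}
Since $D$ need not be differentiable, we subtract $\tilde D(s)=\int_{s_1}^se^{(s-s')\cL_0}D(s')ds'$, where $s_1$ is large. By \eqref{grad}, $|\nabla\tilde D|\le Ce^{-\delta s}$. The bounded function $\Psi=\partial_{y_i}(w-\bar f-\tilde D)$ solves
\[
\mathcal M\Psi:=\Psi_s-\cL_0\Psi-(F'(w)-\tfrac12)\Psi=S,
\]
where
\[
S=(F'(w)-F'(\bar f))\partial_{y_i}\bar f+s^{-3/2}\partial_{z_i}(\Delta f+\tfrac12z\cdot\nabla f)+F'(w)\partial_{y_i}\tilde D.
\]
Let $\phi(z)=|\nabla f(z)|$, which is a constant multiple of $|z|(1+|z|^2/4k)^{-k}$. By \eqref{pot},
\[
|S|\le Cs^{-3/2}\phi(z)(1+|z|\log s)+Ce^{-\delta s}.
\]
For $|y|\ge R_1$, set
\[
Z=s^{-3/2}\phi(z)\Theta,\qquad\Theta=\log|y|+(2-|y|^{-1}+|z|)\log s.
\]
Differentiating $\frac12z\cdot\nabla f=F(f)$ gives $\frac12z\cdot\nabla\phi=(F'(f)-\frac12)\phi$. Also $|Z_s|\le CZ/s$ and $|\Delta Z|\le CZ/|y|^2$. With \eqref{pot}, we obtain
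\[
\mathcal MZ=s^{-3/2}\phi\,\Big[\tfrac12\big(1+(|y|^{-1}+|z|)\log s\big)+O\big((|y|^{-2}+s^{-1}\log s)\Theta\big)\Big].
\]
Since $\Theta\le C\jp z\log s$, the first term dominates for large $R_1$ and $s_1$. Hence $\mathcal MZ\ge\frac14s^{-3/2}\phi\,(1+|z|\log s)$. As $F'(w)\le1+o(1)$ and $\delta\le\frac14$, we also have $\mathcal M(e^{-\delta s}|y|^2)\ge\frac18e^{-\delta s}|y|^2$.

For $|y|\le R_1$, the interior estimate gives $|\nabla v|\le Cs^{-2}$, whence $|\Psi|\le Cs^{-2}\log s$. On $|y|=R_1$, we have $Z\ge cs^{-2}\log s$. By comparison, $|\Psi|\le C(Z+e^{-\delta s}|y|^2)$ for $|y|\ge R_1$. Since $\jp z\phi\le Cf$, we conclude that $|\nabla(w-\bar f)|\le Cs^{-3/2}(\log s)f(z)$ for $|z|\le s^K$.
\end{proof}

For the final profiles, we need a gradient estimate up to time $T$.

\begin{lem}\label{last}
Let $|g|\le1$ and $|g_t-\Delta g|\le K(1-t)^{\delta-1/2}(1+|\nabla g|)$ in $B(0,1)\times(0,1)$. Then $g(t)$ converges in $C^1(\bar B(0,\frac12))$ as $t\to1$, and the gradient of the limit is bounded by $C(K,\delta)$.
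\end{lem}

\begin{proof}
The interior estimate at scale $\sqrt{1-t}$ gives $|\nabla g|\le C(1-t)^{-1/2}$ in a slightly smaller cylinder. Suppose that $|\nabla g|\le C(1-t)^{-\theta}$ with $\theta\ge0$. For a cut-off $\chi$, the function $\chi g$ solves the heat equation with a source $O((1-t)^{\delta-1/2-\theta})$. By Duhamel's formula, we may replace $\theta$ by $(\theta-\delta/2)_+$ in a slightly smaller cylinder. After finitely many steps, $\theta=0$. The part of the Duhamel integral coming from times after $t'$ is then $O((1-t')^\delta)$ in $C^1$, which gives the convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}, item iv)]
By Proposition \ref{outer} ii), $u$ is bounded away from $a$. After rescaling, Lemma \ref{last} gives the bound on $\nabla u$ and the convergence away from $a$. Both $u$ and $\nabla u$ blow up at $a$, by \eqref{new}. At $\tau=0$, \eqref{sigma} gives $|\log\sigma|=2l+\log l+O(1)$ and $\sigma=|\xi|^2/\Lambda(|\log\sigma|)$. Then \eqref{unif} yields the formula for $u^*$.

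Given $x_0\ne a$ close to $a$, define $t_0$ by $|x_0-a|^2=\tau_0s_0$, so that $s_0\sim2l$. Let $U=\kappa(\tau+|\xi|^2/(4ks_0))^{-\alpha}$ and $\eps=s_0^{-1}\log s_0$. In $B(x_0,\sqrt{\tau_0})\times[t_0,T)$, \eqref{unif} and \eqref{sig3} give $|u-U|\le C\eps\tau_0^{-\alpha}$. In this set, we also have
\[
U_t=U^p,\qquad|\Delta U|\le C\tau_0^{-\alpha-1}s_0^{-1},\qquad|\nabla U|\le C\tau_0^{-\alpha-1/2}s_0^{-1/2}.
\]
So Lemma \ref{last} applies to $(C\eps)^{-1}\tau_0^\alpha(u-U)(x_0+\sqrt{\tau_0}\,x',t_0+\tau_0t')$, with $K$ independent of $x_0$. We obtain
\[
|\nabla u^*(x_0)-\nabla U(x_0,T)|\le C\eps\tau_0^{-\alpha-1/2}.
\]
At time $T$, $\nabla U=-2\alpha U\xi/|\xi|^2$, which has size $\tau_0^{-\alpha-1/2}s_0^{-1/2}$ at $x_0$. Since $U(x_0,T)=u^*(x_0)(1+O(\eps))$, the formula for $\nabla u^*$ follows.
\end{proof}

\appendix
\section{Cauchy problem in the weighted space}\label{app}

A solution on $[t_0,t_1)$ is a continuous function, bounded in $X_m$ on compact subintervals, which satisfies Duhamel's formula for \eqref{eq}. It is maximal if $t_1=\infty$ or if it is unbounded in $X_m$ as $t\to t_1$.

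\begin{lem}\label{cauchy}
Every $u_0\in X_m$ generates a maximal solution, which can be chosen radial if $u_0$ is radial. Every solution is classical for $t>t_0$, and $u$ and $b$ are continuous in time with values in $L^\infty$. If $u$ and $b$ are bounded on a bounded time interval, then $u$ is bounded in $X_m$ there. If $q\ge2$, the solution is unique and depends continuously on $u_0\in X_m$.
\end{lem}

\begin{proof}
Take $t_0=0$. Let $|g|_m=\|\jp x^mg\|_\infty$ and let $S(t)$ be the heat semigroup. From $\jp x^m\le C\jp{x-x'}^m\jp{x'}^m$, we get
\[
|S(t)g|_m+\sqrt t\,|\nabla S(t)g|_m\le C|g|_m\qquad\text{for }t\le1.
\]
The nonlinearity $\mathcal N(u)=|u|^{p-1}u+b|\nabla u|$ satisfies
\[
|\mathcal N(u)|_m\le(\|u\|_\infty^{p-1}+\|b\|_\infty)\|u\|_{X_m},\qquad\|b\|_\infty\le C|u|_m^{q-1}.
\]
The bound in $X_m$ follows from the singular Gronwall lemma. If $q\ge2$, then $\mathcal N$ is Lipschitz on bounded sets from $X_m$ to $|\cdot|_m$, which gives uniqueness and continuous dependence.

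For existence, define $u_n$ step by step by
\[
u_n(t)=S(t)u_0+\int_0^tS(t-t')\,\mathcal N\big(u_n((t'-\tfrac1n)_+)\big)dt'.
\]
These functions are radial if $u_0$ is. They are uniformly bounded in $X_m$ on a time interval which depends only on $\|u_0\|_{X_m}$. As the sources are bounded, $u_n$ and $\nabla u_n$ are locally uniformly H\"older continuous for $t>0$. The Arzel\`a--Ascoli theorem and dominated convergence give a solution, and iterating gives a maximal one.

For any solution, $u$ and $\nabla u$, hence $b$ and $\mathcal N(u)$, are locally H\"older continuous for $t>0$. So $u$ is classical by Schauder's theory. Continuity in time follows from Duhamel's formula and dominated convergence.
\end{proof}

\end{document}
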